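\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsfonts,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\mld}{\operatorname{mld}}
\newcommand{\cld}{\operatorname{cld}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\volhat}{\widehat{\operatorname{vol}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
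\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Local Volumes and the Size of a Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the local volume of a $\Q$-factorial $\eps$-lc germ is bounded
below in terms of the dimension, $\eps$, and the number of exceptional divisors
of a projective log resolution. Hence, for coefficients in a fixed finite set,
these three numbers bound the germ up to special degeneration. The proof rests
on a converse to the known upper bounds for local volumes: an $\eps$-lc germ has
small local volume if and only if, on some birational model, two divisors meet
along a cyclic quotient surface singularity whose order is large compared with
their log discrepancies. We give applications to Ricci-flat K\"ahler cones and
to the minimal model program.
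\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are complex and quasi-projective.

The local volume $\volhat(x,X,\Delta)$ of a klt germ, defined by C.~Li
\cite{Li18}, governs the boundedness of klt singularities. A lower bound for it
bounds the Cartier index of every $\Q$-Cartier Weil divisor \cite{XZ21}. If the
coefficients lie in a finite set, it also bounds the germ up to special
degeneration \cite{XZ24,XZ25}. It is therefore important to know which
classical invariants of a singularity control its local volume.

In one direction, discrepancies do. Li--Liu--Xu \cite[Theorem~6.13]{LLX20}
bounded the local volume above by a multiple of the minimal log discrepancy, and
Han \cite[Theorem~1.1]{Han26} found the optimal form
\[
  \volhat(x,X,\Delta)\le n^{n-1}\mld_x(X,\Delta)
\]
in dimension $n\ge2$. There is no reverse inequality. For $n\ge4$, the
hypersurface
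\begin{equation}\label{eq:example}
  (y_1y_2=z_1^k+\cdots+z_{n-1}^k)\subset\A^{n+1}
\end{equation}
has an isolated factorial terminal singularity with simply connected link. The
weights $(k/2,k/2,1,\ldots,1)$ show that its local volume is at most
$4(n-1)^n/k$. So a small local volume need not be visible in the minimal log
discrepancy, the class group, or the fundamental group.

Our main theorem says that it is always visible in the discrepancies or in the
number of exceptional divisors of a resolution.

\begin{theorem}\label{thm:main}
Fix integers $n\ge2$ and $\rho\ge0$ and a real number $\eps>0$. There is a
constant $c=c(n,\rho,\eps)>0$ with the following property. Let
$x\in(X,\Delta)$ be an $n$-dimensional $\eps$-lc germ. Assume that
$(X,\Delta)$ has a log resolution $\pi\colon Y\to X$ with at most $\rho$
exceptional prime divisors, some linear combination of which is $\pi$-ample.
Then
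\[
  \volhat(x,X,\Delta)\ge c.
\]
\end{theorem}

The ampleness condition holds for every projective resolution if $X$ is
$\Q$-factorial \cite[Lemma~2.62]{KM98}. For any $X$, it holds if $\pi$ is the
blow-up of a subscheme of codimension at least two. The coefficients of
$\Delta$ may be real. We assume no bound on the coefficients of the ample
divisor or on any intersection number, and no upper bound on the discrepancies.
The quotient singularities $\frac1r(1,\ldots,1)$ and $\frac1r(1,-1)$ show that
$c$ must depend on both $\eps$ and $\rho$.

\begin{corollary}\label{cor:bounded}
Fix $n$, $\rho$, and $\eps$, and consider the germs in Theorem~\ref{thm:main}.
\begin{enumerate}
\item The Cartier index at $x$ of every $\Q$-Cartier Weil divisor is bounded.
\item If the coefficients of $\Delta$ lie in a fixed finite subset of $\Q$,
then these germs degenerate to a bounded family of K-semistable log Fano cones.
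Their multiplicities and embedding dimensions are bounded, and their local
volumes form a finite set.
\end{enumerate}
\end{corollary}

For Du Val singularities this is the fact that there are finitely many Dynkin
diagrams of a given rank. We are not aware of an earlier lower bound of this
kind for local volumes in arbitrary dimension.

To prove Theorem~\ref{thm:main}, we first identify what makes a local volume
small. The minimal log discrepancy tests one divisor at a time. It turns out to
be enough to test two.

\begin{definition}\label{def:corner}
Let $x\in(X,\Delta)$ be an $n$-dimensional klt germ, where $n\ge2$. A
\emph{corner of order $m$} over $x$ consists of a birational morphism
$V\to X$ from a normal variety, not necessarily proper, a closed point $z\in V$
over $x$, and prime divisors $S,T\subset V$ through $z$, such that:
\begin{enumerate}
\item some neighborhood of $z$ has an \'etale morphism to
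$\frac1m(1,q)\times\A^{n-2}$, with $\gcd(m,q)=1$, which sends $z$ to the origin
and under which $S$ and $T$ are the inverse images of the two toric boundary
curves of the first factor;
\item no exceptional divisor of $V\to X$ other than $S$ and $T$ contains $z$.
\end{enumerate}
The \emph{corner log discrepancy} is the infimum, over all corners over $x$,
\[
  \cld_x(X,\Delta):=\inf\frac{A_{X,\Delta}(S)\,A_{X,\Delta}(T)}{m}.
\]
\end{definition}

\begin{theorem}\label{thm:corner}
Let $x\in(X,\Delta)$ be an $n$-dimensional klt germ, where $n\ge2$.
\begin{enumerate}
\item We have
$\volhat(x,X,\Delta)\le n^n\cld_x(X,\Delta)\le n^n\mld_x(X,\Delta)$.
\item For every $\eps>0$ there is a constant $c=c(n,\eps)>0$ such that, if the
germ is $\eps$-lc and $\cld_x(X,\Delta)\ge\eps$, then
$\volhat(x,X,\Delta)\ge c$.
\end{enumerate}
\end{theorem}

Part (1) is elementary, and its first inequality is an equality for
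$\frac1m(1,q)\times\A^{n-2}$. Part (2), combined with \cite{XZ24}, is a local
counterpart of the Borisov--Alexeev--Borisov theorem \cite{Bir21}. It is a
boundedness criterion stated only in terms of log discrepancies and surface
singularities.

The main external input is the Cartier divisor conjecture of Birkar and
Shokurov, proved in the recent preprint \cite{OAI26} and recalled as
Theorem~\ref{thm:cartier}. We use it to extract a divisor of bounded log
discrepancy and small volume. After $n$ such extractions, an intersection
number leads us to a toric point of large index. Near that point there is a
long arithmetic progression of valuations of bounded log discrepancy. An ample
exceptional divisor defines a concave function on this progression. On a
resolution with few exceptional divisors the function takes few values, so it
is constant on a long subprogression. This contradicts the smoothness of the
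resolution.

Two earlier ideas are close to ours. Zhuang \cite{Zhu24} proposed to study
boundedness through Koll\'ar components of bounded log discrepancy;
Proposition~\ref{prop:divisor} supplies a weaker kind of divisor, which
suffices here. Moraga \cite{Mor21}, following \cite{BFMS22}, showed that the
regional fundamental group of a klt singularity comes, up to bounded index,
from a toric point on a birational model. Proposition~\ref{prop:toric} produces
a toric point from a small volume, even when there is no group, as in
\eqref{eq:example}. It also bounds the log discrepancies of the divisors
through that point.

\medskip
\noindent\emph{Applications.}
For isolated singularities, the exceptional divisors may be arbitrarily
singular.

\begin{corollary}\label{cor:isolated}
Let $x\in X$ be an $n$-dimensional $\Q$-factorial $\eps$-lc germ, where
$n\ge2$. Assume that it has a projective resolution that is an isomorphism over
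$X\setminus\{x\}$ and has at most $\rho$ exceptional divisors. Then
$\volhat(x,X)\ge c$ for a constant $c=c(n,\rho,\eps)>0$.

In particular, if a $\Q$-factorial Ricci-flat K\"ahler cone with smooth link
has a projective crepant resolution $Y$, then the volume of the link is bounded
below by a positive constant depending only on $n$ and $b_2(Y)$.
\end{corollary}

The method also applies to birational maps that are not morphisms.

\begin{corollary}\label{cor:mmp}
Let $(Y,B)$ be a log smooth pair of dimension $n\ge2$, projective over a
variety $U$, with coefficients at most $1-\eps$. Let $D_1,\ldots,D_\rho$ be
distinct smooth prime divisors such that some divisor $\sum h_jD_j$ is ample
over $U$, and assume that $B\ge\eps D_j$ whenever $h_j>0$. If $(X,\Delta)$ is
obtained from $(Y,B)$ by any sequence of steps of a $(K_Y+B)$-MMP over $U$,
then
\[
  \volhat(x,X,\Delta)\ge c(n,\rho,\eps)>0
\]
at every closed point $x\in X$.
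\end{corollary}

Lower bounds for local volumes along a minimal model program go back to
Han--Qi--Zhuang \cite{HQZ25}, who treated pairs of general type; see
\cite{HLZ25,Has26} for related termination theorems. The constant in
Corollary~\ref{cor:mmp} involves no volume or degree. For example, let
$Y\to U$ be a projective log resolution of any normal $\Q$-factorial variety.
Taking $B=0$, we see that the Cartier index of every relative minimal model is
bounded in terms of $n$ and the number of exceptional divisors.

Our constants are not effective. We also obtain no bound for a minimal model
program without the hypothesis on an ample divisor, so our results do not
settle the termination of flips.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Local invariants}

Our terminology for pairs is that of \cite{KM98}, with real coefficients
allowed. Boundaries are effective, and $A_{X,\Delta}$ denotes the log
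discrepancy of a divisor or a valuation. A germ $x\in(X,\Delta)$ is a pair with
a closed point, and we shrink $X$ around $x$ freely. The germ is
\emph{$\eps$-lc} if $A_{X,\Delta}(E)\ge\eps$ for every prime divisor $E$ over
$X$ whose center contains $x$. Throughout, $n\ge2$ and $0<\eps\le1$.

If $Y$ is smooth and $B$ is an $\R$-divisor, not necessarily effective, with
simple normal crossing support and coefficients at most $1-\eps$, then
\begin{equation}\label{eq:snc}
  A_{Y,B}(v)\ge A_Y(v)-(1-\eps)\,v(\Supp B)\ge\eps A_Y(v)
\end{equation}
for every divisorial valuation $v$. So the $\eps$-lc condition can be checked
on one log resolution, and it holds on a neighborhood of $x$.

For a valuation $v$ centered at $x$, put
$\fa_k(v):=\{f\in\cO_{X,x}\mid v(f)\ge k\}$ and
\[
  \vol(v):=\lim_{k\to\infty}\frac{\ell(\cO_{X,x}/\fa_k(v))}{k^n/n!}.
\]
The \emph{local volume} of a klt germ is
\[
  \volhat(x,X,\Delta):=\inf_v A_{X,\Delta}(v)^n\vol(v),
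\]
where $v$ runs over the valuations centered at $x$ with finite log discrepancy.
It is positive \cite{Li18}; see \cite{HLQ23} for real coefficients. We write
$\lct(\fa)$ for the log canonical threshold of an ideal at $x$, and $e(\fa)$
for the multiplicity of an $\fm_x$-primary ideal. We have
$\lct(\fa_k(v))\le A_{X,\Delta}(v)/k$, and $e(\fa_k(v))/k^n\to\vol(v)$ by
\cite[Theorem~3.8]{LM09}. This gives one half of Liu's formula \cite{Liu18}:
\begin{equation}\label{eq:liu}
  \inf_{\fa\ \fm_x\text{-primary}}\lct(\fa)^n\,e(\fa)\le\volhat(x,X,\Delta).
\end{equation}

\begin{lemma}\label{lem:index}
Let $x\in(X,\Delta)$ be an $n$-dimensional klt germ. The Cartier index at $x$
of a $\Q$-Cartier Weil divisor is at most $n^n/\volhat(x,X,\Delta)$.
\end{lemma}

\begin{proof}
By the finite degree formula \cite[Theorem~1.3]{XZ21}, passing to the index-one
cover multiplies the local volume by the index. The local volume of the cover
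is at most $n^n$ by \cite[Theorem~A.4]{LX19}. For real coefficients, see
\cite[Section~2.3]{Han26}.
\end{proof}

\subsection{Log canonical thresholds}

The next statement is the main theorem of \cite{OAI26}, in the form of its
corollary for real boundaries, applied to the identity morphism.

\begin{theorem}[Uniform Cartier sections]\label{thm:cartier}
For all $n$ and $\delta>0$ there is a number $\tau=\tau(n,\delta)>0$ with the
following property. For every $n$-dimensional $\delta$-lc germ
$x\in(X,\Delta)$, there is a nonzero $f\in\fm_x$ such that
$(X,\Delta+\tau\ddiv f)$ is lc near $x$.
\end{theorem}

\begin{lemma}\label{lem:gap}
There is a number $\eta=\eta(n,\eps)\in(0,1)$ with the following property. Let
$W$ be an $n$-dimensional $\Q$-factorial variety and let $R,S$ be reduced
divisors on $W$. If $(W,\eps R+(1-\eta)S)$ is lc, then so is $(W,\eps R+S)$.
\end{lemma}

\begin{proof}
By \cite[Theorem~1.1]{HMX14}, the thresholds $\lct(W,\eps R;S)$ satisfy the
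ACC. So they avoid some interval $[1-\eta,1)$.
\end{proof}

The following subadditivity is well known. We include a proof that covers real
coefficients.

\begin{lemma}\label{lem:sum}
Let $x\in(X,\Delta)$ be an $n$-dimensional klt germ and let
$\fa,\fb\subset\fm_x$ be nonzero ideals. Then
$\lct(\fa+\fb)\le\lct(\fa)+\lct(\fb)$. In particular, $\lct(\fm_x)\le n$.
\end{lemma}

\begin{proof}
Put $\alpha:=\lct(\fa)$ and $\beta:=\lct(\fb)$, and suppose that
$\lct(\fa+\fb)>\alpha+\beta$. Take a log resolution $Y\to X$ of the pair and
the three ideals, and let $K_Y+B$ be the pullback of $K_X+\Delta$. Write
\[
  (\fa+\fb)\cO_Y=\cO_Y(-P_0),\quad
  \fa\cO_Y=\cO_Y(-P_0-P),\quad
  \fb\cO_Y=\cO_Y(-P_0-Q).
\]
Then $P$ and $Q$ are effective with disjoint supports. After shrinking $X$, all
coefficients of $B+(\alpha+\beta)P_0$ are less than one. Put
\[
  \Theta:=B+(\alpha+\beta)P_0+\alpha P+\beta Q.
\]
The components of $\Theta$ with coefficient at least one lie in
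$\Supp P\cup\Supp Q$. A divisor on $Y$ computing $\alpha$ has coefficient one
in $B+\alpha P_0+\alpha P$. So it is such a component, it lies in $\Supp P$,
and it meets the fiber over $x$. The same holds for $\beta$ and $Q$. But
$-(K_Y+\Theta)$ is nef and big over $X$, and the negative part of $\Theta$ is
exceptional. This contradicts the Koll\'ar--Shokurov connectedness theorem
\cite[Theorem~5.48]{KM98}, whose proof applies to $\R$-divisors.

For the last assertion, $\fm_x$ has a reduction generated by $n$ elements, and
each of them has threshold at most one.
\end{proof}

\subsection{Corners and toric points}\label{subsec:toric}

\begin{lemma}\label{lem:corner-bound}
For every corner $(V,z,S,T)$ of order $m$ over an $n$-dimensional klt germ
$x\in(X,\Delta)$,
\[
  \volhat(x,X,\Delta)\le n^n\,\frac{A_{X,\Delta}(S)\,A_{X,\Delta}(T)}{m}.
\]
\end{lemma}

\begin{proof}
Put $a:=A_{X,\Delta}(S)$ and $b:=A_{X,\Delta}(T)$. Near $z$, the pullback of
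$K_X+\Delta$ is $K_V+(1-a)S+(1-b)T+\Delta'$ with $\Delta'\ge0$. Let $v$ be the
monomial valuation at $z$ with weights $(1/a,1/b,1,\ldots,1)$ in the orbifold
coordinates. Then $A_{X,\Delta}(v)\le n$, and the volume of $v$ on
$\cO_{V,z}$ is $ab/m$. The quotient of $\cO_{X,x}$ by a valuation ideal of $v$
injects into the corresponding quotient of $\cO_{V,z}$. Hence the volume of $v$
on $\cO_{X,x}$ is at most $ab/m$.
\end{proof}

Let $\sigma:=\R_{\ge0}^n$, with standard generators $e_1,\ldots,e_n$. Given a
lattice $N\supset\Z^n$, we write $\mathbb T_\gamma$ for the affine toric
variety of a rational cone $\gamma\subset N_\R=\R^n$.

\begin{lemma}\label{lem:toric-point}
Let $W$ be an $n$-dimensional $\Q$-factorial klt variety and let $(W,B)$ be an
lc pair. Assume that $n$ distinct components $S_1,\ldots,S_n$ of
$\lfloor B\rfloor$ pass through a closed point $w$. Then, after shrinking $W$
around $w$, we have $B=\sum S_j$. Moreover, there are a lattice
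$N\supset\Z^n$, in which the $e_j$ are primitive, and an \'etale morphism
$W\to\mathbb T_\sigma$, under which $w$ is the inverse image of the fixed point
and $S_j$ is the inverse image of the divisor of $e_j$. Finally,
\[
  \volhat(w,W)=\frac{n^n}{[N:\Z^n]}.
\]
\end{lemma}

\begin{proof}
Take the quasi-\'etale cover $(\widetilde w\in\widetilde W)\to(w\in W)$
associated with the subgroup of the local class group generated by the $S_j$.
Its Galois group $G$ is abelian and fixes $\widetilde w$, and the pullbacks of
the $S_j$ are Cartier. By \cite[18.22--18.23]{Kol92} (see also
\cite[Proposition~34]{dFKX17}), $\widetilde W$ is smooth at $\widetilde w$,
these pullbacks are coordinate hyperplanes, and the boundary has no other
component through $\widetilde w$. Choose the coordinates to be $G$-semi-invariant. They
induce a morphism $W\to\A^n/G$ that is \'etale at $w$. The group $G$ acts
faithfully, diagonally, and without reflections. Thus
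$\A^n/G=\mathbb T_\sigma$ for a lattice $N$ with $[N:\Z^n]=|G|$. The last
assertion follows from the finite degree formula.
\end{proof}

We record three facts about the situation of Lemma~\ref{lem:toric-point}. Put
$W^\circ:=W\setminus\bigcup S_j$.

First, each $u=(u^1,\ldots,u^n)\in\R_{>0}^n$ defines a monomial valuation $v_u$
centered at $w$, with
\begin{equation}\label{eq:monomial}
  A_{W,\sum S_j}(v_u)=0,\qquad v_u(S_j)=u^j.
\end{equation}
If $u\in N$, then $v_u$ is a positive integer multiple of the valuation of a
prime divisor.

Second, a nonzero regular function $f$ on $W^\circ$ becomes regular at $w$
after multiplication by a character. So it has an expansion
$\sum_\nu c_\nu\chi^\nu$ in characters, and
$v_u(f)=\min\{\langle u,\nu\rangle\mid c_\nu\ne0\}$. Consequently,
\begin{equation}\label{eq:concave}
  u\longmapsto v_u(f)\quad\text{is concave and homogeneous on }\R_{>0}^n.
\end{equation}

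Third, let $u,u'\in N\cap\R_{>0}^n$ be linearly independent, and let $\gamma$
be the cone they span. Put
\[
  V_\gamma:=W\times_{\mathbb T_\sigma}\mathbb T_\gamma.
\]
This is a normal variety, birational to $W$ and \'etale over
$\mathbb T_\gamma\cong\frac1m(1,q)\times\mathbb G_m^{n-2}$. It is the union of
$W^\circ$ and two prime divisors $S,T$, both mapping to $w$. We have
$v_u=k\ord_S$ and $v_{u'}=l\ord_T$ for positive integers $k,l$. The valuations
given by the relative interior of $\gamma$ have center $S\cap T$ on $V_\gamma$.
The index of $\Z u+\Z u'$ in $N\cap(\R u+\R u')$ is $klm$. If $u'-u\in dN$ for
a positive integer $d$, this index is divisible by $d$. In that case,
\begin{equation}\label{eq:length}
  \frac{A(S)\,A(T)}{m}=\frac{A(v_u)\,A(v_{u'})}{klm}
  \le\frac{A(v_u)\,A(v_{u'})}{d},
\end{equation}
where $A$ is the log discrepancy of any klt pair birational to $W$ on which $S$
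and $T$ have centers.

\section{Divisors of bounded log discrepancy}\label{sec:divisors}

\subsection{A divisor of small volume}

\begin{proposition}\label{prop:divisor}
For all $n$, $\eps$, and $\eta>0$ there is a constant $C_0=C_0(n,\eps,\eta)$
with the following property. Let $x\in(X,\Delta)$ be an $n$-dimensional
$\eps$-lc germ. Then there are a prime divisor $F$ over $X$ with center $x$ and
an effective $\R$-Cartier divisor $G$ near $x$ such that
\begin{enumerate}
\item $(X,\Delta+G)$ is klt near $x$, and $A_{X,\Delta+G}(F)\le\eta$;
\item $A_{X,\Delta}(F)\le C_0$;
\item $\vol(\ord_F)\le C_0\,\volhat(x,X,\Delta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $X$ is affine and $(X,\Delta)$ is $\eps$-lc. Write
$A:=A_{X,\Delta}$.

\smallskip
\noindent\textit{Step 1.}
By \eqref{eq:liu}, there is an $\fm_x$-primary ideal $\fa$, with threshold
$\alpha$, such that $\alpha^ne(\fa)\le2\volhat(x,X,\Delta)$. Replacing $\fa$ by
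a power, we may assume that $\alpha\le1$. Put
\[
  k:=\lceil1/\alpha\rceil,\qquad \fb:=\fa+\fm_x^k,\qquad \lambda:=\lct(\fb).
\]
Lemma~\ref{lem:sum} gives $\lambda\le\alpha+n/k$. Hence $\lambda\le(n+1)\alpha$
and $k\lambda\le n+2$. Since $\fb$ contains $\fa$ and $\fm_x^k$, we obtain
\begin{equation}\label{eq:b-volume}
  \lambda^ne(\fb)\le2(n+1)^n\,\volhat(x,X,\Delta)
\end{equation}
and, for every prime divisor $E$ over $X$,
\begin{equation}\label{eq:b-order}
  \lambda\ord_E(\fb)\le(n+2)\ord_E(\fm_x).
\end{equation}

\smallskip
\noindent\textit{Step 2.}
Put $\delta:=\min\{\eta,\eps/2\}$, let $\tau=\tau(n,\delta)$ be given by
Theorem~\ref{thm:cartier}, and put
\[
  \theta:=\min\left\{\frac12,\frac{\tau}{2(n+2)}\right\}.
\]
Fix a log resolution $Y\to X$ of $(X,\Delta)$ and $\fb$. Let $\mathcal E$ be
the set consisting of its exceptional divisors and the strict transforms of the
components of $\Delta$. Choose an integer $p\ge2\lambda$ and general linear
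combinations $g_1,\ldots,g_p$ of a set of generators of $\fb$. Put
\[
  G:=\frac{(1-\theta)\lambda}{p}\sum_{i=1}^p\ddiv g_i.
\]
By Bertini's theorem, $Y$ is a log resolution of $(X,\Delta+G)$. The components
of $G$ have coefficients at most $1/2\le1-\delta$, and every $E\in\mathcal E$
satisfies
\begin{equation}\label{eq:perturbed}
  A_{X,\Delta+G}(E)=A(E)-(1-\theta)\lambda\ord_E(\fb)\ge\theta A(E).
\end{equation}
In particular, $(X,\Delta+G)$ is klt.

We claim that $x\in(X,\Delta+G)$ is not $\delta$-lc. Otherwise
Theorem~\ref{thm:cartier} gives a nonzero $f\in\fm_x$ such that
$(X,\Delta+G+\tau\ddiv f)$ is lc near $x$. Let $E\in\mathcal E$ compute
$\lambda$. Its center is $x$. By \eqref{eq:perturbed} and \eqref{eq:b-order},
\[
  A_{X,\Delta+G}(E)=\theta\lambda\ord_E(\fb)
  \le\frac{\tau}{2}\ord_E(\fm_x)<\tau\ord_E(f),
\]
a contradiction.

\smallskip
\noindent\textit{Step 3.}
By the claim and \eqref{eq:snc}, some $F\in\mathcal E$ satisfies
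$A_{X,\Delta+G}(F)<\delta$. This gives (1), and \eqref{eq:perturbed} gives
$A(F)\le\delta/\theta$. Since $A(F)\ge\eps\ge2\delta$, we also have
\[
  \lambda\ord_F(\fb)\ge A(F)-\delta\ge\frac{\eps}{2}.
\]
Thus the center of $F$ is $x$. Finally,
$\fb^j\subset\fa_{j\ord_F(\fb)}(\ord_F)$ for every $j\ge1$, so
\[
  \vol(\ord_F)\le\frac{e(\fb)}{\ord_F(\fb)^n}
  \le\left(\frac2\eps\right)^n\lambda^ne(\fb).
\]
Now (3) follows from \eqref{eq:b-volume}.
\end{proof}

\subsection{A toric point of large index}

We apply Proposition~\ref{prop:divisor} $n$ times. At each step we must find a
point that still has small local volume and lies on all the divisors extracted
so far. The divisor $R$ in the next statement is needed only for
Corollary~\ref{cor:mmp}.

\begin{proposition}\label{prop:toric}
Fix $n$, $\eps$, and an integer $1\le k\le n$. There is a constant
$C_k=C_k(n,\eps)\ge1$, and for every $\nu>0$ there is a constant
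$c_k(\nu)=c_k(n,\eps,\nu)>0$, with the following property.

Let $x\in(X,\Delta)$ be an $n$-dimensional $\eps$-lc germ with
$\volhat(x,X,\Delta)<c_k(\nu)$, and let $R$ be a reduced divisor with
$\Delta\ge\eps R$. Then there are a $\Q$-factorial klt variety $W$, a
birational morphism $W\to X$, not necessarily proper, and a closed point
$w\in W$ over $x$, such that
\begin{enumerate}
\item $W\to X$ has exactly $k$ exceptional prime divisors $S_1,\ldots,S_k$, and
all of them contain $w$;
\item $(W,\eps R_W+\sum S_j)$ is lc, where $R_W$ is the strict transform of
$R$;
\item $A_{X,\Delta}(S_j)\le C_k$ for every $j$;
\item $\volhat(w,W)<\nu$.
\end{enumerate}
\end{proposition}

It is essential that $C_k$ does not depend on $\nu$.

\begin{proof}
Let $\eta=\eta(n,\eps)$ be given by Lemma~\ref{lem:gap}. For $0\le k\le n-1$,
we construct a model with $k+1$ divisors from a model with $k$ divisors.

\smallskip
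\noindent\textit{Step 1.}
If $k=0$, put $(W,\Gamma,w):=(X,\Delta,x)$, $R_W:=R$, and $\kappa:=1$.

If $k\ge1$, let $W$ and $w$ satisfy (1)--(3), and put
\[
  \Gamma:=\eps R_W+(1-\eta)\sum_{j=1}^kS_j,\qquad \kappa:=C_k/\eta.
\]
The pullback of $K_X+\Delta$ is
$K_W+\Delta_W+\sum(1-A_{X,\Delta}(S_j))S_j$, where the strict transform
$\Delta_W$ is at least $\eps R_W$. So every divisorial valuation $v$ with a
center on $W$ satisfies
\begin{equation}\label{eq:compare}
  A_{X,\Delta}(v)\le A_{W,\eps R_W+\sum S_j}(v)+C_k\sum_{j}v(S_j),
\end{equation}
while
\begin{equation}\label{eq:gamma}
  A_{W,\Gamma}(v)=A_{W,\eps R_W+\sum S_j}(v)+\eta\sum_{j}v(S_j).
\end{equation}
The first term on the right is nonnegative by (2).

In both cases, $A_{X,\Delta}\le\kappa A_{W,\Gamma}$. Hence $w\in(W,\Gamma)$ is
$(\eps/\kappa)$-lc. Let $F$ and $G$ be given by Proposition~\ref{prop:divisor}
for this germ, and put $C':=C_0(n,\eps/\kappa,\eta)$. Then
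\begin{equation}\label{eq:F}
  A_{W,\Gamma}(F)\le C',\qquad
  A_{X,\Delta}(F)\le\kappa C',\qquad
  \vol_{W,w}(\ord_F)\le C'\,\volhat(w,W,\Gamma).
\end{equation}
Let $C_{k+1}\ge1$ be at least $\kappa C'$, and at least $C_k$ if $k\ge1$.

\smallskip
\noindent\textit{Step 2.}
Shrink $W$ so that $(W,\Gamma+G)$ is klt. By \cite[Corollary~1.4.3]{BCHM10},
there is a projective birational morphism $\mu\colon W'\to W$ from a
$\Q$-factorial variety whose only exceptional divisor is $F$. The crepant
pullback $(W',B')$ of $(W,\Gamma+G)$ is klt, and the coefficient of $F$ in $B'$
is at least $1-\eta$. For small $t>0$, run a $(K_{W'}+B'-tF)$-MMP with scaling
over $W$. It terminates by \cite{BCHM10}. Its steps are $F$-positive, so it
does not contract $F$. We may therefore assume that $-F$ is $\mu$-semiample.

Let $S_j'$ be the strict transform of $S_j$. Since
\[
  B'\ge\eps R_{W'}+(1-\eta)(S_1'+\cdots+S_k'+F),
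\]
Lemma~\ref{lem:gap} shows that $(W',\eps R_{W'}+\sum S_j'+F)$ is lc. Thus $W'$
satisfies (2) and (3) with $k+1$ divisors.

\smallskip
\noindent\textit{Step 3.}
It remains to find a point of small local volume on the projective set
\[
  Z:=S_1'\cap\cdots\cap S_k'\cap F.
\]
Write $\mu^*S_j=S_j'+m_jF$. Since $w\in S_j$, we have $m_j>0$. By
\eqref{eq:gamma} and \eqref{eq:F}, we have $m_j\le C'/\eta$. As $F$ maps to a
point, $S_j'|_F\equiv-m_jF|_F$. As $-F$ is $\mu$-semiample,
$\vol_{W,w}(\ord_F)=(-F)^{n-1}\cdot F>0$; compare \cite[Lemma~2.11]{LX20}.
Hence the intersection number
\[
  \iota:=(-F)^{n-1-k}\cdot S_1'\cdots S_k'\cdot F
  =m_1\cdots m_k\vol_{W,w}(\ord_F)
\]
satisfies
\begin{equation}\label{eq:iota}
  0<\iota\le C''\,\volhat(w,W,\Gamma),\qquad C'':=C'(C'/\eta)^k.
\end{equation}
In particular, $Z$ is nonempty.

Fix $\nu>0$ and put $I:=\lfloor n^n/\nu\rfloor!$. Suppose that
$\volhat(z,W')\ge\nu$ for every closed point $z\in Z$. By
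Lemma~\ref{lem:index}, the divisors $IS_j'$ and $IF$ are Cartier on an open
neighborhood of $Z$. The refined intersection
$(IS_1')\cdots(IS_k')\cdot[F]$ can be computed on that neighborhood
\cite[Section~2.3]{Ful98}, so it is an integral cycle class on $Z$. Its degree
with respect to the line bundle $\cO(-IF)|_Z$ is the integer $I^{n-1}\iota$.
Thus $\iota\ge I^{1-n}$.

Put $\nu':=I^{1-n}/C''$. By \eqref{eq:iota}, if $\volhat(w,W,\Gamma)<\nu'$,
then some $w'\in Z$ satisfies $\volhat(w',W')<\nu$. For $k\ge1$ we have
$\volhat(w,W,\Gamma)\le\volhat(w,W)$. So we may take $c_1(\nu):=\nu'$ when
$k=0$, and $c_{k+1}(\nu):=c_k(\nu')$ when $k\ge1$.
\end{proof}

\begin{corollary}\label{cor:chain}
There is a constant $C=C(n,\eps)$, and for every integer $L\ge1$ there is a
constant $c=c(n,\eps,L)>0$, with the following property. Let $x\in(X,\Delta)$
be an $n$-dimensional $\eps$-lc germ with $\volhat(x,X,\Delta)<c$, and let $R$
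be a reduced divisor with $\Delta\ge\eps R$. Then there are a birational
morphism $W\to X$ and a point $w\in(W,\sum_{j=1}^nS_j)$ over $x$ as in
Lemma~\ref{lem:toric-point}, with lattice $N$, such that
\begin{enumerate}
\item every prime divisor on $W^\circ$ is the strict transform of a prime
divisor on $X$ that is not a component of $R$;
\item there are linearly independent $u_0,h\in N$ such that, for
$0\le i\le L$, the vector $u_i:=u_0+ih$ lies in $\R_{>0}^n$ and
$A_{X,\Delta}(v_{u_i})\le C$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:toric} with $k=n$ and $\nu=n^n/L^n$, and then apply
Lemma~\ref{lem:toric-point}. After shrinking $W$, we have $R_W=0$, which gives
(1). Moreover, $[N:\Z^n]>L^n$.

Divide $[0,1)^n$ into $L^n$ half-open cubes of side $1/L$. One of them contains
two points of $N$. Their difference $h\ne0$ has all coordinates of absolute
value less than $1/L$. Let $u_0$ be one of $(1,1,\ldots,1)$ and
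$(2,1,\ldots,1)$ that is not proportional to $h$. Then $u_i\in(0,3)^n$ for
$0\le i\le L$. Inequality \eqref{eq:compare} uses only properties (1)--(3) of
Proposition~\ref{prop:toric}, so it also holds for $k=n$. Together with
\eqref{eq:monomial}, it gives $A_{X,\Delta}(v_{u_i})\le3nC_n$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The corner criterion}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
The first inequality in (1) is Lemma~\ref{lem:corner-bound}. For the second,
let $S$ be a prime divisor with center $x$ on a resolution of $X$. Let $z$ be a
general point of $S$, and let $T$ be a general very ample divisor through $z$.
These data form a corner of order one with $A_{X,\Delta}(T)=1$. Hence
$\cld_x(X,\Delta)\le A_{X,\Delta}(S)$.

For (2), let $C$ be as in Corollary~\ref{cor:chain}, and fix an integer
$L>C^2/\eps$. Suppose that $\volhat(x,X,\Delta)<c(n,\eps,L)$, and apply that
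corollary with $R=0$. Let $\gamma$ be the cone spanned by $u_0$ and $u_L$. Any
closed point of $S\cap T\subset V_\gamma$ is a corner over $x$. By
\eqref{eq:length},
\[
  \cld_x(X,\Delta)\le\frac{C^2}{L}<\eps,
\]
contrary to the assumption.
\end{proof}

\subsection{Resolutions of bounded size}

Theorem~\ref{thm:main} and both applications are special cases of the next
statement. A \emph{birational contraction} is a birational map whose inverse
contracts no divisor.

\begin{theorem}\label{thm:general}
For all $n$, $\rho$, and $\eps$ there is a constant $c=c(n,\rho,\eps)>0$ with
the following property. Let $\phi\colon Y\dashrightarrow X$ be a birational
contraction over a variety $U$, where $X$ and $Y$ are normal, $n$-dimensional,
and projective over $U$, and $Y$ is smooth. Let $x\in(X,\Delta)$ be an
$\eps$-lc germ. Let $H=\sum h_jD_j$ be a divisor on $Y$, ample over $U$, with
at most $\rho$ prime components $D_j$. Assume that
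\begin{enumerate}
\item $\Delta\ge\eps\,\phi_*D_j$ whenever $h_j>0$;
\item every prime divisor $E$ over $X$ with center $x$ satisfies
\[
  A_{X,\Delta}(E)\ge\eps A_Y(E)
  \quad\text{and}\quad
  A_{X,\Delta}(E)\ge\eps\ord_E(D_j)\ \text{ for all }j.
\]
\end{enumerate}
Then $\volhat(x,X,\Delta)\ge c$.
\end{theorem}

\begin{proof}
Let $C$ be as in Corollary~\ref{cor:chain}, and put
\[
  M:=\lceil C/\eps\rceil,\qquad K:=(M+1)^\rho,\qquad L:=2K+M^2+1.
\]
We show that the constant $c=c(n,\eps,L)$ of that corollary works. Suppose that
$\volhat(x,X,\Delta)<c$. Apply the corollary with
$R:=\sum_{h_j>0}\phi_*D_j$, and keep its notation.

\smallskip
\noindent\textit{Step 1.}
We may assume that $U$ is affine and, after replacing $H$ by a multiple, that
$H$ is very ample over $U$. Choose nonzero rational functions
$f_0,\ldots,f_s\in H^0(Y,\cO_Y(H))$ that generate $\cO_Y(H)$ and define a
closed embedding $Y\subset\mathbb P^s\times U$.

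Every prime divisor on $W^\circ$ comes from a prime divisor on $X$ that is not
in $R$. Since $\phi$ is a birational contraction, it is also a prime divisor on
$Y$, and its coefficient in $H$ is at most zero. Hence every $f_\alpha$ is
regular on $W^\circ$.

Each $v_u$ has a center on $U$, and hence on $Y$. Put
\[
  \psi(u):=\min_\alpha v_u(f_\alpha)=-\sum_jh_j\,v_u(D_j).
\]
By \eqref{eq:concave}, the function $\psi$ is concave and homogeneous on
$\R_{>0}^n$.

\smallskip
\noindent\textit{Step 2.}
The valuations $v_{u_i}$ are integer-valued and have center $x$ on $X$. By
assumption (2),
\begin{equation}\label{eq:on-Y}
  A_Y(v_{u_i})\le M,\qquad v_{u_i}(D_j)\in\{0,1,\ldots,M\}.
\end{equation}
So the sequence $\psi(u_0),\ldots,\psi(u_L)$ takes at most $K$ values, whatever
the coefficients $h_j$ are. Its $L$ successive differences are nonincreasing.
Therefore fewer than $K$ of them are positive, fewer than $K$ are negative, and
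those equal to zero are consecutive. Thus there are indices $p<q$ such that
\begin{equation}\label{eq:long}
  \psi(u_p)=\psi(u_{p+1})=\cdots=\psi(u_q),\qquad q-p\ge M^2+1.
\end{equation}
A concave function on a segment that takes the same value at both ends and at
an interior point is constant. Hence $\psi$ is constant on $[u_p,u_q]$, and so
it is linear on the cone $\gamma$ spanned by $u_p$ and $u_q$.

\smallskip
\noindent\textit{Step 3.}
Let $V:=V_\gamma$, with boundary divisors $S,T$, and let $\zeta$ be the generic
point of $S\cap T$. We claim that $V\dashrightarrow Y$ is a morphism near
$\zeta$.

After renumbering, $v_u(f_0)=\psi(u)$ for some $u$ in the relative interior of
$\gamma$. The function $u\mapsto v_u(f_0)-\psi(u)$ is concave and nonnegative
on $\gamma\setminus\{0\}$, and it vanishes at an interior point. So it vanishes
identically. In particular, $v_u(f_0)$ is linear on $\gamma$.

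Since $f_0$ is regular on $W^\circ=V\setminus(S\cup T)$, we can write
\[
  \ddiv_V(f_0)=aS+bT+P,
\]
where $P\ge0$ contains neither $S$ nor $T$. The divisors $S$, $T$, and $P$ are
$\Q$-Cartier, and $v_u(S)$ and $v_u(T)$ are linear on $\gamma$. Hence $v_u(P)$
is linear on $\gamma$. It vanishes on the two boundary rays, so it is zero. For
interior $u$ the center of $v_u$ is $\zeta$, and therefore
$\zeta\notin\Supp P$.

Each $f_\alpha/f_0$ has nonnegative order along $S$ and $T$, because $f_0$
computes $\psi$ on all of $\gamma$. It has no other pole on
$V\setminus\Supp P$. By normality it is regular there, which proves the claim.

\smallskip
\noindent\textit{Step 4.}
Choose a closed point $z\in(S\cap T)\setminus\Supp P$, and let $y\in Y$ be its
image. By Step~1, no prime divisor on $V$ other than $S$ and $T$ is exceptional
over $Y$. So $z$ is a corner over the smooth germ $y\in Y$. Let $m$ be its
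order. We have $\volhat(y,Y)=n^n$. By Lemma~\ref{lem:corner-bound},
\eqref{eq:length}, and \eqref{eq:on-Y},
\[
  1\le\frac{A_Y(S)\,A_Y(T)}{m}\le\frac{M^2}{q-p}.
\]
This contradicts \eqref{eq:long}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Shrink $X$ so that $(X,\Delta)$ is $\eps$-lc. We apply
Theorem~\ref{thm:general} with $U=X$, $\phi=\pi$, and $H$ a $\pi$-ample
exceptional divisor. Assumption (1) holds because $\pi_*D_j=0$. Write
$K_Y+B=\pi^*(K_X+\Delta)$. The divisor $B$ has simple normal crossing support
and coefficients at most $1-\eps$, and each $D_j$ is smooth. By \eqref{eq:snc},
\[
  A_{X,\Delta}(E)=A_{Y,B}(E)\ge\eps A_Y(E)\ge\eps\ord_E(D_j).
\]
This is assumption (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
Part (1) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:index}.

By \cite[Theorem~1.2]{XZ25}, each germ in (2) degenerates to a K-semistable log
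Fano cone with the same local volume. The coefficients of that cone are sums of
coefficients of $\Delta$, so they lie in a fixed finite set. By
\cite[Theorems~1.1 and~1.2]{XZ24}, K-semistable log Fano cones of fixed
dimension, with coefficients in a fixed finite set and local volume at least
$c$, form a bounded family and have finitely many local volumes. Multiplicity
and embedding dimension do not decrease under specialization, so they are
bounded for the original germs.
\end{proof}

\section{Applications and questions}\label{sec:applications}

\subsection{Isolated singularities and Ricci-flat cones}

\begin{proof}[Proof of Corollary~\ref{cor:isolated}]
Let $\pi\colon Y\to X$ be the resolution, and let $D_j$ be its exceptional
divisors. Some combination $H$ of them is $\pi$-ample by
\cite[Lemma~2.62]{KM98}. Let $\tau=\tau(n,\eps)$ and $f\in\fm_x$ be given by
Theorem~\ref{thm:cartier}. Every $D_j$ maps to $x$, so
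$\pi^*\ddiv f\ge\sum D_j$. Hence every prime divisor $E$ with center $x$
satisfies
\[
  \sum_j\ord_E(D_j)\le\ord_E(f)\le\frac{A_X(E)}{\tau}.
\]
It follows that
\[
  A_Y(E)=A_X(E)+\sum_j\bigl(1-A_X(D_j)\bigr)\ord_E(D_j)
  \le\left(1+\frac1\tau\right)A_X(E).
\]
So Theorem~\ref{thm:general} applies with $U=X$ and with
$\min\{\eps,\tau/(1+\tau)\}$ in place of $\eps$.

Now let $X$ be a cone as in the second assertion, with vertex $x$. Since it has
a crepant resolution, it is canonical, that is, $1$-lc. The resolution is an
isomorphism over the smooth locus. By the negativity lemma, its exceptional
divisors have linearly independent classes in $H^2(Y,\R)$, so there are at most
$b_2(Y)$ of them. The Reeb valuation minimizes the normalized volume, and
$\volhat(x,X)/n^n$ is the ratio of the volume of the link to that of the unit
sphere $S^{2n-1}$; see \cite{LX18,LLX20}. The first assertion therefore
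applies.
\end{proof}

\subsection{Minimal model programs}

\begin{proof}[Proof of Corollary~\ref{cor:mmp}]
The map $\phi\colon Y\dashrightarrow X$ is a birational contraction over $U$,
and $\Delta=\phi_*B$. So assumption (1) of Theorem~\ref{thm:general} holds. Log
discrepancies do not decrease in a minimal model program. By \eqref{eq:snc} and
the smoothness of $D_j$, every prime divisor $E$ over $X$ satisfies
\[
  A_{X,\Delta}(E)\ge A_{Y,B}(E)\ge\eps A_Y(E)\ge\eps\max\{1,\ord_E(D_j)\}.
\]
Thus $(X,\Delta)$ is $\eps$-lc, and assumption (2) holds.
\end{proof}

For the example after Corollary~\ref{cor:mmp}, note that an ample exceptional
divisor has $h_j\le0$ for all $j$ by the negativity lemma. So we may take $B=0$
and $\eps=1$, and then apply Lemma~\ref{lem:index}.

\subsection{Questions}

The length $L$ in the proof of Theorem~\ref{thm:general} is exponential in
$\rho$. A positive answer to the following question would therefore give an
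exponential bound in Theorem~\ref{thm:main}.

\begin{question}
For fixed $n$ and $\eps$, can the constant $c(n,\eps,L)$ in
Corollary~\ref{cor:chain} be taken to be a constant multiple of a negative
power of $L$?
\end{question}

Our argument uses an ample divisor whose components have bounded order along
the valuations $v_{u_i}$. For a small resolution, no such divisor is evident.

\begin{question}
Let $x\in X$ be an $n$-dimensional $\eps$-lc germ, not necessarily
$\Q$-factorial, and let $Y\to X$ be a projective resolution. Is $\volhat(x,X)$
bounded below in terms of $n$, $\eps$, and the relative Picard number of $Y$
over $X$?
\end{question}

\end{document}
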